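\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\title{Condensations of Borel Sets and Powers\\ onto Tychonoff Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend Pytkeev's theorem on condensations onto the Hilbert cube to all uncountable weights: in ZFC, every $\kappa$-Borel subspace of $[0,1]^\kappa$ that contains a closed copy of the product $\kappa^\kappa$ admits a continuous bijection onto $[0,1]^\kappa$. It follows that every Tychonoff space of nonmeasurable cardinality that is not countably compact has a power with a coarser compact Hausdorff topology. Pavlov had obtained a $\sigma$-compact topology for non-pseudocompact spaces. More precisely, a noncompact Tychonoff space of nonmeasurable cardinality has a power that condenses onto a Tychonoff cube if and only if one of its powers is not countably compact. We also determine the compact spaces onto which all such $\kappa$-Borel subspaces of $2^\kappa$ condense: they are the dyadic compacta of weight $\kappa$ with $\pi$-character $\kappa$ at every point. Finally, we prove an analogue of Sierpi\'nski's characterization of the bijective images of the irrationals for $\N^{\omega_1}$ and dyadic compacta.
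\end{abstract}

\section{Introduction}

A continuous bijection is called a \emph{condensation}. Banach's first problem in the Scottish Book asks when a metric space condenses onto a compact metric space. Alexandroff asked the same question for Hausdorff spaces and compact Hausdorff targets; see \cite{BP,OP}.

The basic positive result is due to Pytkeev \cite{Pytkeev}: every Borel subspace of the Hilbert cube that is not $\sigma$-compact condenses onto the Hilbert cube. By Hurewicz's theorem \cite[Theorem 21.18]{Kechris}, these are the Borel subspaces containing a closed copy of $\N^\omega$. Michalewski \cite{Michalewski} extended the theorem to certain projective sets. Banakh and Plichko \cite{BP}, Osipov and Pytkeev \cite{OP} and Osipov \cite{Osipov} treated nonseparable spaces. In all these theorems the source is metrizable.

For general Tychonoff spaces it is natural to ask whether the obstructions disappear on passing to a large power. The strongest general result known to us is Pavlov's theorem \cite{Pavlov}: there is no measurable cardinal if and only if every non-pseudocompact Tychonoff space has a power that condenses onto a $\sigma$-compact space, and the same equivalence holds with ``normal'' in place of ``$\sigma$-compact''. Some hypothesis on the space is needed, since Pavlov \cite{Pavlov2} also constructed a countably compact linearly ordered space whose square and higher powers have no coarser normal topology.

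A complementary problem is to describe the targets of a fixed source. Sierpi\'nski \cite{Sierpinski} showed that $\N^\omega$ condenses onto a set of reals exactly when that set is nonempty, Borel and locally uncountable. \'Sliwa \cite{Sliwa} recently proved that $\N^{\omega_1}$ condenses onto every nonempty $G_\delta$-subset of $2^{\omega_1}$. His paper is our starting point. Its construction is a transfinite recursion through Polish stages. We give a construction that uses no metrizability and allows both the source and the target to vary.

We work in ZFC, all spaces are Tychonoff, and products carry the product topology. Put $\I=[0,1]$ and $2=\{0,1\}$. The space $\N=\{1,2,\dots\}$ is discrete, and $D_\kappa$ is the cardinal $\kappa$ with the discrete topology. Throughout, $\kappa$ is uncountable. The \emph{$\kappa$-Borel} subsets of a space form the least family that contains the open sets and is closed under complements and unions of at most $\kappa$ sets. The word Borel alone has its usual meaning. A cardinal is \emph{nonmeasurable} if it carries no free countably complete ultrafilter. A \emph{dyadic compactum} is a continuous image of a Cantor cube.

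Let $\M$ be the class of uncountable $\kappa$ for which $\N^\kappa$ has a closed discrete subset of cardinality $\kappa$. For such $\kappa$, the space $\N^\kappa\cong(\N^\kappa)^\kappa$ contains a closed copy of $D_\kappa^\kappa$. The class $\M$ contains every uncountable cardinal below the first weakly inaccessible one, and it contains $2^\lambda$ for every infinite nonmeasurable $\lambda$ (Lemma~\ref{lem:cardinals}).

Our first result is the nonmetrizable form of Pytkeev's theorem.

\begin{theorem}\label{thm:borel}
Every $\kappa$-Borel subspace of $\I^\kappa$ that contains a closed copy of $D_\kappa^\kappa$ condenses onto $\I^\kappa$. If $\kappa\in\M$, a closed copy of $\N^\kappa$ suffices.
\end{theorem}

It has the following consequence, in which no definability is assumed. Exponents of powers are always nonzero.

\begin{theorem}\label{thm:powers}
For a noncompact space $X$ of nonmeasurable cardinality, the following are equivalent:
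\begin{enumerate}
\item Some power of $X$ is not countably compact.
\item $X^\kappa$ condenses onto $\I^\kappa$ for every $\kappa\ge2^{|X|}$.
\item Some power of $X$ condenses onto a dyadic compactum.
\end{enumerate}
\end{theorem}

Thus the $\sigma$-compact target in Pavlov's theorem can be replaced by a compact one, namely a cube, and for this target the theorem gives the exact hypothesis.

The same construction identifies the compact targets common to all zero-dimensional sources of this kind. Recall that the \emph{$\pi$-character} of a point is the least size of a local $\pi$-base, that is, of a family of nonempty open sets such that each neighborhood of the point contains one of them.

\begin{theorem}\label{thm:dyadic}
For a compact space $K$, the following are equivalent:
\begin{enumerate}
\item Every $\kappa$-Borel subspace of $2^\kappa$ that contains a closed copy of $D_\kappa^\kappa$ condenses onto $K$.
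\item $K$ is a dyadic compactum of weight $\kappa$, and each of its points has $\pi$-character $\kappa$.
\end{enumerate}
\end{theorem}

For the single source $\N^{\omega_1}$ we obtain a criterion of Sierpi\'nski's type.

\begin{theorem}\label{thm:omega1}
Let $K$ be a dyadic compactum of weight at most $\aleph_1$, and let $Y\subseteq K$ be a nonempty Borel set that is a union of $G_\delta$-subsets of $K$. Then $\N^{\omega_1}$ condenses onto $Y$ if and only if no point of $Y$ is a $G_\delta$-point of $K$.
\end{theorem}

This contains \cite[Theorem 1.1]{Sliwa}. It also covers the countable unions of $G_\delta$-sets left open in \cite[Section 9]{Sliwa}, in $\I^{\omega_1}$ as well as in $2^{\omega_1}$.

As in Pytkeev's theorem, the purpose of the closed copy of a product of discrete spaces is to fill the part of the target missed by the rest of the source. The difficulty is a circularity. The missed set depends on the map off the filling set, and by continuity that map depends on the filling. We break the circle by writing the map as
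\[
f(x)=\Phi(x,\tau(x)),
\]
where $\Phi(x,t)$ is fixed in advance and is injective in the \emph{pair} $(x,t)$ for $t\ne0$. We then provide one potential filling point for each such pair and each guess of $\tau(x)$ different from $t$. Finally we define $\tau$ so that it rejects the wrong guesses. Its $(n+1)$st component checks the guess about its $n$th component, so an ordinary recursion of length $\omega$ suffices for every $\kappa$.

\paragraph{Where the hypotheses enter.}
Section~\ref{sec:elementary} uses the closed copy of $D_\kappa^\kappa$ to parametrize all $\kappa$-Borel sets by a single continuous map. Section~\ref{sec:construction} contains the construction, where the $\kappa$-Borel hypothesis on the source makes the set of potential filling points $\kappa$-Borel. Theorem~\ref{thm:borel} follows in Section~\ref{sec:completion}. In Section~\ref{sec:powers}, nonmeasurability is used for both directions of Theorem~\ref{thm:powers}. Sections~\ref{sec:targets} and~\ref{sec:omega1} verify the hypotheses of the construction for other targets.

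\section{Elementary constructions with $\kappa$-Borel sets}\label{sec:elementary}

From now on $E$ is either $2$ or $\I$, and $Q=E^\kappa$. We identify products such as $Q\times Q$ or $E\times Q^\omega$ with $Q$ by reindexing, and write $0$ for their zero points. A subspace of $Q$ is \emph{large} if it is $\kappa$-Borel and has a relatively closed subset homeomorphic to $D_\kappa^\kappa$.

For a partial function $p$ on $\kappa$, the \emph{cylinder} $[p]$ consists of the points of the product that extend $p$. It is \emph{small} if $|\dom p|<\kappa$. A set is \emph{determined by} $A\subseteq\kappa$ if membership of $x$ in it depends only on $x\res A$.

Continuous preimages of $\kappa$-Borel sets are $\kappa$-Borel. Every open subset of $Q$ is a union of at most $\kappa$ compact sets. Every closed subset of $Q$ has the form $\tau^{-1}(0)$ for a continuous $\tau:Q\to Q$.

The first lemma follows the classical parametrization of Borel sets; compare \cite[Theorem 13.7]{Kechris} and, for the bounded topology, \cite{LS}.

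\begin{lemma}\label{lem:lusin}
Every $\kappa$-Borel subset of $2^\kappa$ is the bijective projection of a closed subset of $2^\kappa\times D_\kappa^\kappa$.
\end{lemma}
\begin{proof}
Put $P=D_\kappa^\kappa$, and let $\mathcal L$ be the family of sets with such a representation. It contains all closed sets. Suppose that $F_i$ represents $B_i$ for $i<\kappa$. The closed set
\[
\{(z,(u_i)_i):(z,u_i)\in F_i\text{ for all }i\}\subseteq2^\kappa\times P^\kappa
\]
represents $\bigcap_iB_i$. If the $B_i$ are pairwise disjoint, the closed set
\[
\{(z,i,u):(z,u)\in F_i\}\subseteq2^\kappa\times D_\kappa\times P
\]
represents their union. Here $P^\kappa\cong D_\kappa\times P\cong P$.

Consider the sets that belong to $\mathcal L$ together with their complements. This family is closed under complements. It is closed under unions of $\kappa$ sets, because $\bigcup_iB_i$ is the disjoint union of the sets $B_i\setminus\bigcup_{j<i}B_j$. It contains the clopen sets, and hence all $\kappa$-Borel sets.
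\end{proof}

\begin{lemma}\label{lem:transversal}
Let $g:Q\to K$ be continuous and let $O\subseteq Q$ be open.
\begin{enumerate}
\item If $g$ is injective on $O$, then $g(B)$ is $\kappa$-Borel in $K$ for every $\kappa$-Borel $B\subseteq O$.
\item Some $\kappa$-Borel set $S\subseteq O$ is mapped by $g$ bijectively onto $g(O)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $O=\bigcup_{i<\kappa}C_i$ with $C_i$ compact. In (1), $g$ maps each $C_i$ homeomorphically onto a closed subset of $K$, so each $g(B\cap C_i)$ is $\kappa$-Borel.

For (2), note that a nonempty compact subset of $Q$ has a lexicographically least point, found by minimizing the coordinates successively. Let $S_i$ consist of the least points of the nonempty fibres of $g\res C_i$. A point $x\in C_i$ lies outside $S_i$ exactly when, for some $\xi<\kappa$ and $n\in\N$, there is $x'\in C_i$ with
\[
g(x')=g(x),\qquad x'\res\xi=x\res\xi,\qquad x'(\xi)\le x(\xi)-1/n.
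\]
For fixed $\xi$ and $n$ these points $x$ form a compact set. Thus $S_i$ is $\kappa$-Borel. Take
\[
S=\bigcup_{i<\kappa}\Bigl(S_i\setminus\bigcup_{j<i}g^{-1}(g(C_j))\Bigr).\qedhere
\]
\end{proof}

In the next lemma it matters that the map is defined on the whole cube and is chosen before the set to be parametrized.

\begin{lemma}\label{lem:universal}
If $X\subseteq Q$ is large, there is a continuous $\pi:Q\to Q$ such that every $\kappa$-Borel subset of $Q$ is the bijective image under $\pi$ of a closed subset of $X$.
\end{lemma}
\begin{proof}
Let $e:D_\kappa^\kappa\to X$ be a closed embedding. Let $u_i\in D_\kappa^\kappa$ have value $1$ at $i$ and $0$ elsewhere. Choose a continuous $h_i:Q\to E$ equal to $0$ near $e(0)$ and to $1$ near $e(u_i)$. There is a finite $T_i\subseteq\kappa\setminus\{i\}$ such that
\[
h_i(e(x))=x(i)\quad\text{whenever }x\res T_i=0\text{ and }x(i)\in2.
\]
The free set theorem \cite{Hajnal}, for a set mapping with finite values on an uncountable cardinal, gives $A\subseteq\kappa$ of cardinality $\kappa$ with $T_i\cap A=\varnothing$ for all $i\in A$. Split $A$ into two sets $A_0,A_1$ of cardinality $\kappa$, and put $h=(h_i)_{i\in A_0}:Q\to E^{A_0}$. On the closed set
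\[
2^{A_0}\times D_\kappa^{A_1}\times\{0\}^{\kappa\setminus A}
\]
the map $h\circ e$ is the projection onto $2^{A_0}$. By Lemma~\ref{lem:lusin}, every $\kappa$-Borel subset of $2^{A_0}$ is the bijective image under $h$ of a closed subset of $X$. This proves the case $E=2$.

If $E=\I$, identify $A_0$ with $\kappa\times\N$ and define $b:\I^{A_0}\to Q$ by $b(z)(\xi)=\sum_n2^{-n}z(\xi,n)$. Then $b(2^{A_0})=Q$. By Lemma~\ref{lem:transversal}(2), $b$ maps some $\kappa$-Borel $S\subseteq2^{A_0}$ bijectively onto $Q$. Put $\pi=b\circ h$. For a $\kappa$-Borel $B\subseteq Q$, apply the preceding paragraph to $S\cap b^{-1}(B)$.
\end{proof}

The last lemma of this section is known; see Mycielski \cite{Mycielski} and Juh\'asz \cite{Juhasz}.

\begin{lemma}\label{lem:cardinals}
An uncountable $\kappa$ belongs to $\M$ if no cardinal $\le\kappa$ is weakly inaccessible, or if $\kappa=2^\lambda$ with $\lambda$ infinite and nonmeasurable.
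\end{lemma}
\begin{proof}
A proof of the first assertion is given in \cite[Corollary 8.5]{Sliwa}. For the second, embed $D_\lambda$ in $\N^\kappa$ using all functions $\lambda\to\N$. A limit point outside the image would give a free ultrafilter on $\lambda$ such that each of these functions is constant on one of its members. That ultrafilter would be countably complete. So the image is closed, and $\N^\kappa$ contains a closed copy of $D_\lambda^\kappa$.

Let $C=\{0,1\}^\lambda$. For $x,s\in C$, let $\delta_x(s)$ be the first coordinate at which $x$ and $s$ differ, with $\delta_x(x)=\lambda$. Give $\lambda+1$ the discrete topology and consider
\[
\{(x,\delta_x):x\in C\}\subseteq C\times(\lambda+1)^C.
\]
This set is closed, because $\{x:\delta_x(s)=\alpha\}$ is closed for all $s$ and $\alpha$. It is discrete, because the value $\lambda$ at the coordinate $s$ isolates $(s,\delta_s)$. It has cardinality $\kappa$, and the ambient product embeds as a closed subset of $D_\lambda^\kappa$.
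\end{proof}

Embedding $\N$ in $2^\omega$ and taking powers, we regard $\N^\kappa$ as a $\kappa$-Borel subspace of $2^\kappa$. It is large when $\kappa\in\M$.

\section{A self-correcting construction}\label{sec:construction}

The sets $W$ and $O$ in the following proposition are needed only in Section~\ref{sec:omega1}. In all other applications $W=O=Q$. In that case Lemma~\ref{lem:universal} and the identification $Q\cong Q\times Q$ show that hypothesis~(a) holds for every large $X$.

\begin{proposition}\label{prop:main}
Let $g:Q\to K$ be continuous. Let $S\subseteq W\subseteq O\subseteq Q$, where $O$ is open, $S$ is $\kappa$-Borel, and $g$ is injective on $S$. Put $Y=g(S)$, and let $X\subseteq Q$ be $\kappa$-Borel. Assume the following.
\begin{enumerate}
\item[\textup{(a)}] There are continuous $w,\pi:Q\to Q$ with $w(X)\subseteq W$ such that every $\kappa$-Borel subset of $Q\times Q$ contained in $W\times Q$ is the bijective image under $(w,\pi)$ of a closed subset of $X$.
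\item[\textup{(b)}] There are pairwise disjoint sets $A_\xi\subseteq\kappa$ and functions $p_\xi^0,p_\xi^1\in E^{A_\xi}$, for $\xi<\kappa$, such that $W$ and $O$ are determined by $\kappa\setminus\bigcup_\xi A_\xi$ and
\[
g(O\cap[p_\xi^0])\cap g(O\cap[p_\xi^1])=\varnothing,
\qquad g(W\cap[p_\xi^i])\subseteq Y\quad(i=0,1).
\]
\end{enumerate}
Then there is a continuous $f:Q\to K$ that maps $X$ bijectively onto $Y$.
\end{proposition}

\begin{proof}
Put $\Sigma=Q^\omega$ and $\Sigma^*=\Sigma\setminus\{0\}$.

\medskip\noindent\emph{An injective family of perturbations.}
The space $Q\times\Sigma^*$ is locally compact and has weight $\kappa$. Choose pairs $(C_\xi^0,C_\xi^1)$, $\xi<\kappa$, of disjoint compact subsets of it so that every ordered pair of distinct points lies in some $C_\xi^0\times C_\xi^1$. For each $\xi$ choose continuous functions $a_\xi^0,a_\xi^1:Q\times\Sigma\to E$ with disjoint supports, vanishing on $Q\times\{0\}$, such that $a_\xi^i=1$ on $C_\xi^i$.

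Define a continuous $\Psi:Q\times\Sigma\to Q$ as follows. For $z=(x,t)$, the point $\Psi(z)$ agrees with $w(x)$ outside $\bigcup_\xi A_\xi$, and
\[
\Psi(z)\res A_\xi
=a_\xi^0(z)\,p_\xi^0+a_\xi^1(z)\,p_\xi^1
+\bigl(1-a_\xi^0(z)-a_\xi^1(z)\bigr)\bigl(w(x)\res A_\xi\bigr).
\]
Put $\Phi=g\circ\Psi$. Then
\begin{equation}\label{eq:zero}
\Phi(x,0)=g(w(x)).
\end{equation}
If $w(x)$ belongs to $O$ or to $W$, then $\Psi(x,t)$ belongs to the same set. Also $\Psi(C_\xi^i)\subseteq[p_\xi^i]$. Hence (b) shows that $\Phi$ is injective on the open set $w^{-1}(O)\times\Sigma^*$, and that
\[
J=\Phi(X\times\Sigma^*)\subseteq Y.
\]
In particular, $\Phi$ is a bijection of $X\times\Sigma^*$ onto $J$. By Lemma~\ref{lem:transversal}(1), $J$ is $\kappa$-Borel in $K$.

\medskip\noindent\emph{The potential filling points.}
Identify the range of $\pi$ with $E\times Q\times\Sigma\times\Sigma$ and write
\[
\pi(q)=(\varepsilon(q),v(q),\sigma(q),\rho(q)),\qquad
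\rho(q)=(\rho_n(q))_{n<\omega}.
\]
Consider the $\kappa$-Borel sets
\begin{align*}
B_0&=\{(s,0,0,0,0):s\in S,\ g(s)\notin J\},\\
B_1&=\{(s,1,x,t,t'):s\in S,\ x\in X,\ t\in\Sigma^*,\
t'\in\Sigma\setminus\{t\},\ g(s)=\Phi(x,t)\}.
\end{align*}
By (a), there is a set $F$, closed in $X$, that $(w,\pi)$ maps bijectively onto $B_0\cup B_1$. The entry $t'$ will serve as a guess of $\tau(x)$. Nothing chosen so far depends on $\tau$.

\medskip\noindent\emph{Checking the guesses.}
Choose a continuous $\tau_0:Q\to Q$ such that $\tau_0^{-1}(0)$ is the closure of $F$ in $Q$. Define continuous maps $\tau_n:Q\to Q$ recursively by
\begin{equation}\label{eq:recursion}
\tau_{n+1}(q)=\varepsilon(q)\cdot\bigl|\rho_n(q)-\tau_n(v(q))\bigr|,
\end{equation}
with the operations taken coordinatewise. Put $\tau=(\tau_n)_{n<\omega}:Q\to\Sigma$ and
\[
f(q)=\Phi(q,\tau(q)).
\]
This map is continuous. Since $F$ is closed in $X$, formula \eqref{eq:recursion} gives, for $q\in X$,
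\begin{equation}\label{eq:test}
\tau(q)=0\iff q\in F\ \text{ and }\
\bigl(\varepsilon(q)=0\ \text{ or }\ \rho(q)=\tau(v(q))\bigr).
\end{equation}

\medskip\noindent\emph{Bijectivity.}
On $F$ the function $\varepsilon$ takes only the values $0$ and $1$. By \eqref{eq:test}, the following three sets partition $X$, and $\tau$ vanishes on the first two:
\begin{align*}
X_0&=\{q\in F:\varepsilon(q)=0\},\\
X_1&=\{q\in F:\varepsilon(q)=1,\ \rho(q)=\tau(v(q))\},\\
X_2&=\{q\in X:\tau(q)\ne0\}.
\end{align*}
By \eqref{eq:zero}, $f=g\circ w$ on $X_0\cup X_1$.

The set $X_0$ corresponds to $B_0$ under $(w,\pi)$. Thus $f$ maps it bijectively onto $Y\setminus J$.

The set $X_1$ corresponds to the tuples in $B_1$ with $t'=\tau(x)$. Such a tuple has $t\ne\tau(x)$. Conversely, each $(x,t)\in X\times\Sigma^*$ with $t\ne\tau(x)$ occurs in exactly one such tuple, because $\Phi(x,t)\in Y$ has exactly one preimage $s\in S$. The value of $f$ at the corresponding point is $g(s)=\Phi(x,t)$. Thus $f$ maps $X_1$ bijectively onto
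\[
\Phi\bigl(\{(x,t)\in X\times\Sigma^*:t\ne\tau(x)\}\bigr).
\]
By its definition, $f$ maps $X_2$ bijectively onto
\[
\Phi\bigl(\{(x,t)\in X\times\Sigma^*:t=\tau(x)\}\bigr).
\]
The last two sets partition $J$. Therefore $f\res X$ is a bijection onto $Y$.
\end{proof}

\section{Completion and immediate consequences}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Under either hypothesis, the subspace is large. Apply Proposition~\ref{prop:main} with $K=S=W=O=Q=\I^\kappa$ and with $g$ the identity. Lemma~\ref{lem:universal} gives~(a). For~(b), take $A_\xi=\{\xi\}$ and $p_\xi^i(\xi)=i$.
\end{proof}

The condensation so obtained extends to a continuous self-map of $\I^\kappa$.

\begin{corollary}\label{cor:products}
Let $\kappa\in\M$, and let $X_i$, $i<\kappa$, be nonempty spaces of cardinality at most $\kappa$. If $X_i$ is not countably compact for $\kappa$ indices $i$, then $\prod_{i<\kappa}X_i$ condenses onto $\I^\kappa$.
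\end{corollary}
\begin{proof}
If $X_i$ is not countably compact, fix a closed copy $N_i$ of $\N$ in it. Otherwise put $N_i=\varnothing$. Choose $\kappa$ continuous functions $X_i\to\I$ that separate points and include, for each $x\in X_i$, a function equal to $1$ at $x$ and to $0$ on $N_i\setminus\{x\}$. Their diagonal condenses $X_i$ onto a space $X_i'\subseteq\I^\kappa$ in which the image of $N_i$ is closed and discrete. Each $X_i'$ is a union of at most $\kappa$ singletons. Hence $\prod_iX_i'$ is $\kappa$-Borel in $(\I^\kappa)^\kappa$. It contains a closed copy of $\N^\kappa$, so Theorem~\ref{thm:borel} applies.
\end{proof}

For example, if $|X|\le\mathfrak c$ and $X$ is not countably compact, then $X^{\mathfrak c}$ condenses onto $\I^{\mathfrak c}$. The bound on the cardinality of the factors cannot be raised: the ordinal space $\kappa^++\omega$ is not countably compact and contains a compact set of weight $\kappa^+$, which cannot be mapped injectively and continuously into $\I^\kappa$.

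Write $C_p(X)$ for the space of continuous real functions on $X$ with the pointwise topology.

\begin{corollary}\label{cor:cp}
If $X$ is metrizable of weight $\kappa=\kappa^{\aleph_0}\in\M$, then $C_p(X)$ condenses onto $\I^\kappa$. In particular, this holds for every metrizable space of weight $\mathfrak c$.
\end{corollary}
\begin{proof}
We have $|X|=\kappa$ and $\cf\kappa>\omega$. Fix a compatible metric $d$ and identify $\mathbb R$ topologically with $(0,1)$. The formula
\[
C_p(X)=\bigcap_{x\in X}\ \bigcap_{n\in\N}\ \bigcup_{m\in\N}
\{\varphi\in\mathbb R^X:|\varphi(x)-\varphi(y)|\le1/n
\text{ whenever }d(x,y)<1/m\}
\]
shows that $C_p(X)$ is $\kappa$-Borel in $\I^X$. A $\sigma$-discrete base of $X$ contains a discrete family $(U_i)_{i<\kappa}$ of nonempty open sets. Choose $x_i\in U_i$ and continuous functions $\varphi_i$ with $\varphi_i(x_i)=1$ that vanish off $U_i$. The map $a\mapsto\sum_ia_i\varphi_i$ is a continuous right inverse of $\varphi\mapsto(\varphi(x_i))_i$. It therefore embeds $\mathbb R^\kappa$, and hence $\N^\kappa$, as a closed subset of $C_p(X)$. Apply Theorem~\ref{thm:borel}.
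\end{proof}

By contrast, Krupski constructed a set $X\subseteq\mathbb R$ for which $C_p(X)$ condenses onto no $\sigma$-compact space; see \cite[Remark 4.5]{KS}.

\section{Powers of Tychonoff spaces}\label{sec:powers}

Let $\F$ be a free ultrafilter on $\N$. A space is \emph{$\F$-compact} if every sequence in it has an $\F$-limit. This property is productive and implies countable compactness. Following Ginsburg and Saks \cite{GS}, consider the sequence $n\mapsto(s(n))_{s\in X^\N}$ in the power of $X$ indexed by $X^\N$. A cluster point of it is its $\F$-limit for some free $\F$, and then $X$ is $\F$-compact. Consequently
\begin{equation}\label{eq:GS}
\begin{split}
\text{all powers of $X$ are countably compact}
&\iff X^{|X|^{\aleph_0}}\text{ is countably compact}\\
&\iff X\text{ is $\F$-compact for some free $\F$}.
\end{split}
\end{equation}

The negative part of Theorem~\ref{thm:powers} rests on the next lemma. It is in the spirit of Mazur's theorem on sequentially continuous functions on products \cite{Mazur}. There is no restriction on the size of $T$.

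\begin{lemma}\label{lem:mazur}
Let $X$ have nonmeasurable cardinality. If a surjection $h:2^T\to X$ preserves the $\F$-limits of all sequences, then $X$ is compact.
\end{lemma}
\begin{proof}
Assume that $X$ is infinite, and identify $2^T$ with the group $\mathcal P(T)$ under symmetric difference. Fix a continuous $\gamma:X\to\I$ and $\eta>0$, and put $\varphi=\gamma\circ h$. We first show:
\begin{quote}
$(*)$ There are finitely many countably complete ultrafilters on $T$, possibly principal, such that $|\varphi(x)-\varphi(y)|<\eta$ whenever $x\sd y$ belongs to none of them.
\end{quote}
Put
\[
\nu(A)=\sup\{|\varphi(x)-\varphi(y)|:x\sd y\subseteq A\}.
\]
This function is monotone and subadditive, and $\nu(\varnothing)=0$. If $\lim_\F A_n=\varnothing$, then $\lim_\F\nu(A_n)=0$. Indeed, choose $x_n,y_n$ with $x_n\sd y_n\subseteq A_n$ and $|\varphi(x_n)-\varphi(y_n)|\ge\nu(A_n)/2$, and note that the two sequences have the same $\F$-limit.

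It follows that every sequence in $\mathcal P(T)$ has an $\F$-limit for the invariant pseudometric $\nu(A\sd B)$. The associated metric group is therefore compact. Its continuous characters separate points and take values in $\{-1,1\}$, so its open subgroups form a base at zero. Thus there are a subgroup $H$ of $\mathcal P(T)$ and $\delta>0$ with
\[
\{\nu<\delta\}\subseteq H\subseteq\{\nu<\eta\}.
\]
The family $\mathcal J=\{A:\mathcal P(A)\subseteq H\}$ is an ideal containing $\{\nu<\delta\}$. It is an open subgroup, so it has finite index. The Boolean algebra $\mathcal P(T)/\mathcal J$ is finite, and $\mathcal J$ is the intersection of a finite, possibly empty, family of maximal ideals. Their dual ultrafilters are countably complete: if $A_n$ decreases to $\varnothing$, then $\nu(A_n)<\delta$, and hence $A_n\in\mathcal J$, for some $n$. This proves $(*)$.

Let $\mathcal U$ consist of the ultrafilters so chosen for all $\gamma$ and all $\eta=1/n$. Then $|\mathcal U|\le2^{|X|}$, so $|\mathcal U|$ is nonmeasurable. A countably complete ultrafilter is closed under intersections of families of nonmeasurable size; see \cite[Chapter 12]{GJ} for these two facts. For distinct $U,V\in\mathcal U$ choose complementary sets $A_{UV}\in U$ and $A_{VU}\in V$. The sets $A_U=\bigcap_{V\ne U}A_{UV}\in U$ are pairwise disjoint. Taking their unions shows that the map
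\[
\theta:2^T\to2^{\mathcal U},\qquad \theta(x)(U)=1\iff x\in U,
\]
is onto. By $(*)$, we have $h=\psi\circ\theta$ for a map $\psi:2^{\mathcal U}\to X$ such that every $\gamma\circ\psi$ is continuous. Since $X$ is Tychonoff, $\psi$ is continuous. It is onto, so $X$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
$(1)\Rightarrow(2)$. By taking further powers, it suffices to treat $\kappa=2^{|X|}$. This cardinal belongs to $\M$ by Lemma~\ref{lem:cardinals}. The weight of $X$ is at most $\kappa$, so we may assume $X\subseteq\I^\kappa$. Since $|X|\le\kappa$, the set $X$ is $\kappa$-Borel, and $X^\kappa$ is $\kappa$-Borel in $(\I^\kappa)^\kappa$. By \eqref{eq:GS} and $|X|^{\aleph_0}\le\kappa$, the space $X^\kappa$ contains a closed copy of $\N$. Hence $X^\kappa\cong(X^\kappa)^\kappa$ contains a closed copy of $\N^\kappa$. Apply Theorem~\ref{thm:borel}.

$(2)\Rightarrow(3)$. Tychonoff cubes are dyadic.

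$(3)\Rightarrow(1)$. Let $f:X^\mu\to K$ be a condensation and $g:2^T\to K$ a continuous surjection. If (1) fails, then $X^\mu$ is $\F$-compact for some free $\F$, by \eqref{eq:GS}. For any sequence $(y_n)$ in $K$, the sequence $(f^{-1}(y_n))$ has an $\F$-limit, and $f$ sends it to $\lim_\F y_n$. Thus $f^{-1}$ preserves $\F$-limits. Composing $f^{-1}\circ g$ with a coordinate projection gives a surjection $2^T\to X$ that preserves $\F$-limits. By Lemma~\ref{lem:mazur}, $X$ is compact, a contradiction.
\end{proof}

The cardinality assumption cannot be omitted from the positive part.

\begin{corollary}\label{cor:measurable}
There is no measurable cardinal if and only if every space that is not countably compact has a power that condenses onto a compact space.
\end{corollary}
\begin{proof}
The forward implication follows from Theorem~\ref{thm:powers}. If a measurable cardinal exists, Pavlov's theorem \cite{Pavlov} gives a non-pseudocompact space no power of which condenses onto a normal space.
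\end{proof}

\section{Coordinate reflection and dyadic targets}\label{sec:targets}

To verify hypothesis~(b) of Proposition~\ref{prop:main} for other targets, we use a reflection argument. The case of open sets below is adapted from \cite[Lemma 3.1]{Sliwa}.

\begin{lemma}\label{lem:reflection}
Let $M$ be a nonempty compact metrizable space, let $G\subseteq M^\kappa$ be Borel, and let $\omega\le\lambda<\kappa$. There is a Borel set $G^*$, determined by at most $\lambda$ coordinates, with the following property. For every $A\subseteq\kappa$ with $|A|\le\lambda$, there is a partial function $p$ from $\kappa\setminus A$ to $M$ such that $|\dom p|\le\lambda$ and
\[
G\cap[p]=G^*\cap[p].
\]
Moreover:
\begin{enumerate}
\item If $G$ meets every cylinder on at most $\lambda$ coordinates, then $G^*=M^\kappa$.
\item If $G$ is a union of such cylinders, then $G\subseteq G^*$, and $z\in G^*$ exactly when $[z\res A]$ meets $G$ for every $A$ with $|A|\le\lambda$.
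\end{enumerate}
\end{lemma}
\begin{proof}
The family of sets $G$ for which $G^*$ exists is closed under complements. It is also closed under countable unions: take $G^*=\bigcup_nG_n^*$, choose the functions $p_n$ successively with disjoint domains, and let $p$ be their union. So assume that $G$ is open.

Fix a countable base of $M$, and call the resulting basic open subsets of $M^\kappa$ \emph{boxes}. A \emph{witness} for a box $R$ is a finite partial function $q$ with $R\cap[q]\subseteq G$. Call $R$ \emph{rich} if every set of at most $\lambda$ coordinates is disjoint from the domain of some witness. For each box $R$ that is not rich, fix a set $A_R$ of size at most $\lambda$ meeting the domains of all its witnesses. Closing off in countably many steps, choose $A^*$ of size $\lambda$ that contains $A_R$ for every such box supported in $A^*$. Let $G^*$ be the union of the rich boxes supported in $A^*$.

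If $x\in G$, split a box about $x$ inside $G$ into its part $R$ on $A^*$ and its part outside $A^*$. The restriction of $x$ to the support of the second part is a witness for $R$ that avoids $A^*$. So $R$ is rich. This shows $G\subseteq G^*$. Given $A$, choose successively one witness for each of the at most $\lambda$ rich boxes supported in $A^*$, with domains disjoint from $A$ and from one another. Their union $p$ satisfies $G^*\cap[p]\subseteq G$.

For the additional assertions, let $|A|\le\lambda$, where $A$ determines $G^*$, and choose $p$ for $A$. The cylinder $[z\res A]\cap[p]$ lies in $G$ if $z\in G^*$, and misses $G$ otherwise. This gives (1). In (2) it gives $G\subseteq G^*$, on taking $A$ with $[z\res A]\subseteq G$. It also shows that all the cylinders $[z\res A]$ meet $G$ when $z\in G^*$. The converse follows from $G\subseteq G^*$.
\end{proof}

\begin{theorem}\label{thm:targets}
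For a dense Borel subset $Y$ of a compact space $K$, the following are equivalent:
\begin{enumerate}
\item Every large subspace of $Q$ condenses onto $Y$.
\item There is a continuous surjection $g:Q\to K$ such that $g(C)\cap Y$ has at least two points for every small cylinder $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$. Identify $Q\times Q$ with $(E\times E)^\kappa$. The Borel set
\[
G=\{(x,x'):g(x)\in Y,\ g(x')\in Y,\ g(x)\ne g(x')\}
\]
meets every small cylinder. Using Lemma~\ref{lem:reflection}(1) with $\lambda=|\xi|+\aleph_0$ at stage $\xi<\kappa$, choose pairwise disjoint sets $A_\xi$ with $|A_\xi|\le|\xi|+\aleph_0$ and functions $p_\xi^0,p_\xi^1\in E^{A_\xi}$ with $[p_\xi^0]\times[p_\xi^1]\subseteq G$. These satisfy hypothesis~(b) of Proposition~\ref{prop:main} for $W=O=Q$. Obtain $S$ by intersecting the set from Lemma~\ref{lem:transversal}(2) with $g^{-1}(Y)$. Hypothesis~(a) holds by Lemma~\ref{lem:universal}.

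$(1)\Rightarrow(2)$. The unit vectors form a $\kappa$-Borel copy of $D_\kappa$ in $Q$. Taking its power gives a $\kappa$-Borel copy $P\subseteq Q$ of $D_\kappa^\kappa$. Then
\[
X=\bigl((Q\setminus\{0\})\times Q\bigr)\cup\bigl(\{0\}\times P\bigr)
\]
is a large subspace of $Q\times Q\cong Q$. It contains the $\Sigma$-product of the points with all but countably many coordinates equal to $1$. The whole cube is the \v Cech--Stone compactification of this $\Sigma$-product \cite{Glicksberg}, and hence of $X$. A condensation $X\to Y$ therefore extends to a continuous surjection $g$ of the cube onto $K$. Every small cylinder contains two points of $X$, so $g$ satisfies (2).
\end{proof}

For a continuous $g:2^\kappa\to K$ and a cardinal $\lambda$, put
\[
O_\lambda(g)=\{x\in2^\kappa:g\text{ is nonconstant on }[x\res A]
\text{ whenever }|A|<\lambda\}.
\]

\begin{lemma}\label{lem:open}
If $\lambda\le\kappa$ is regular and uncountable, then $O_\lambda(g)$ is open.
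\end{lemma}
\begin{proof}
Let $z\in O_\lambda(g)$. For $\xi<\lambda$, choose recursively a point $z_\xi$ and a finite set $F_\xi$ such that $z_\xi$ agrees with $z$ on $\bigcup_{\eta<\xi}F_\eta$ and
\[
g([z\res F_\xi])\cap g([z_\xi\res F_\xi])=\varnothing.
\]
Pass to $\lambda$ indices for which the $F_\xi$ form a $\Delta$-system with root $R$, and discard the first of them. Then $z_\xi\res R=z\res R$ for the remaining indices. If $x\in[z\res R]$ and $|A|<\lambda$, one of the remaining sets $F_\xi\setminus R$ misses $A$. The cylinder $[x\res A]$ meets both $[z\res F_\xi]$ and $[z_\xi\res F_\xi]$. Hence $[z\res R]\subseteq O_\lambda(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
By Theorem~\ref{thm:targets}, condition (1) says that some continuous surjection $g:2^\kappa\to K$ is nonconstant on every small cylinder.

Suppose that $g$ is such a map. Then $K$ is dyadic of weight at most $\kappa$. Assume that $y\in K$ has a local $\pi$-base $\mathcal V$ with $|\mathcal V|<\kappa$. For $V\in\mathcal V$ choose a nonempty clopen set $C_V\subseteq g^{-1}(V)$. All these sets are determined by one set $A$ with $|A|<\kappa$. As $N$ ranges over the neighborhoods of $y$, the closures of the sets $\bigcup\{C_V:V\subseteq N\}$ form a downward directed family of nonempty compact sets determined by $A$. Their intersection is nonempty, is determined by $A$, and lies in $g^{-1}(y)$. So $g$ is constant on a small cylinder, a contradiction. This proves (2).

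Conversely, assume (2). A dyadic compactum of weight $\kappa$ is an image of $2^\kappa$, since each continuous real function on a Cantor cube depends on countably many coordinates. Fix a continuous surjection $g_0:2^\kappa\to K$ and a minimal closed set $Z$ with $g_0(Z)=K$.

We claim that $Z\subseteq O_\kappa(g_0)$. Suppose that $z\in Z$, $|A|<\kappa$, and $g_0$ has the constant value $y$ on $[z\res A]$. For finite $F\subseteq A$, the set
\[
V_F=K\setminus g_0(Z\setminus[z\res F])
\]
is open, is nonempty by minimality, and is contained in $g_0([z\res F])$. By compactness, each neighborhood of $y$ contains one of the latter sets. Thus the $V_F$ form a local $\pi$-base at $y$ of size less than $\kappa$, contrary to (2).

For each regular uncountable $\lambda\le\kappa$, the claim and Lemma~\ref{lem:open} give a clopen set $C_\lambda$ with $Z\subseteq C_\lambda\subseteq O_\lambda(g_0)$. We now find a set $C$ with
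\[
Z\subseteq C\subseteq O_\kappa(g_0),\qquad C=C'\times2^{\kappa\setminus R},
\]
where $\omega\le|R|<\kappa$ and $C'\subseteq2^R$ is dyadic. If $\kappa$ is regular, take $C=C_\kappa$. Otherwise take $C=\bigcap_{\lambda\in L}C_\lambda$, where $L$ is a set of regular uncountable cardinals, cofinal in $\kappa$ and of order type $\cf\kappa$. Then $C$ is determined by a set $R$ of size $\cf\kappa$. If $\cf\kappa=\omega$, the space $C'$ is compact metrizable, hence dyadic. If $\cf\kappa>\omega$, first thin out $L$ so that the finite supports of the $C_\lambda$ form a $\Delta$-system. Splitting according to the values on its root then expresses $C'$ as a finite union of products of finite spaces, so again $C'$ is dyadic.

Choose a continuous surjection $r:2^R\to C'$, and put $g(a,b)=g_0(r(a),b)$ for $a\in2^R$ and $b\in2^{\kappa\setminus R}$. This map is onto, because $Z\subseteq C$. Every small cylinder contains a small cylinder fixing all coordinates in $R$. The map $(a,b)\mapsto(r(a),b)$ sends the latter onto a small cylinder in $C$, on which $g_0$ is nonconstant. This proves (1).
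\end{proof}

For the source $\N^\kappa$ the cardinal hypothesis is exact. The equivalence of (1) and (4) below also answers \cite[Problem 9.1]{Sliwa}.

\begin{corollary}\label{cor:N}
For uncountable $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa\in\M$.
\item $\N^\kappa$ condenses onto every dyadic compactum of weight $\kappa$ all of whose points have $\pi$-character $\kappa$.
\item $\N^\kappa$ condenses onto every Borel subset of $2^\kappa$ or of $\I^\kappa$ that meets all small cylinders.
\item $\N^\kappa$ condenses onto $2^\kappa\setminus\{0\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
If (1) holds, then $\N^\kappa$ is large in both cubes. Theorem~\ref{thm:dyadic} gives (2). Since each small cylinder contains two disjoint ones, Theorem~\ref{thm:targets} with $g$ the identity gives (3). Clearly (3) implies (4).

The unit vectors are closed and discrete in $2^\kappa\setminus\{0\}$. Choosing one preimage of each shows that any continuous surjection $\N^\kappa\to2^\kappa\setminus\{0\}$ yields (1), as in \cite[Proposition 8.3]{Sliwa}. In particular, (4) implies (1).

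Finally assume (2), and let $K$ consist of two copies of $2^\kappa$ glued at $0$. It is dyadic of weight $\kappa$. All its points have $\pi$-character $\kappa$, since the nonempty traces of a local $\pi$-base at the common point form a local $\pi$-base in one of the copies. Under a condensation $\N^\kappa\to K$, the preimages $U_0,U_1$ of the two punctured copies are disjoint open sets covering all but one point. Closures of open sets in $\N^\kappa$ are determined by countably many coordinates \cite{RS}. So $\overline{U_0}\cap\overline{U_1}$ is not a singleton and must be empty. Hence some $U_i$ is clopen. Extending the map on $U_i$ by a constant gives a continuous surjection $\N^\kappa\to2^\kappa\setminus\{0\}$.
\end{proof}

\section{The first uncountable cardinal}\label{sec:omega1}

\begin{proof}[Proof of Theorem~\ref{thm:omega1}]
The condition is necessary because $\N^{\omega_1}$ has no $G_\delta$-points. For sufficiency, let $\kappa=\omega_1$ and $Q=2^{\omega_1}$, and fix a continuous surjection $g:Q\to K$. We verify the hypotheses of Proposition~\ref{prop:main}.

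\medskip\noindent\emph{The sets $O$, $W$ and $S$.}
Apply Lemma~\ref{lem:reflection}, with $\lambda=\omega$, to
\[
U=\{(x,x')\in Q\times Q:g(x)\ne g(x')\}
\qquad\text{and}\qquad B=g^{-1}(Y).
\]
Both sets are Borel and are unions of small cylinders. So $U\subseteq U^*$ and $B\subseteq B^*$. Let $A_*$ be a countable set determining $U^*$ and $B^*$. Put $O=O_{\omega_1}(g)$, which is open by Lemma~\ref{lem:open}. Lemma~\ref{lem:reflection}(2) gives
\[
O=\{x:(x,x)\in U^*\},\qquad O\times O\subseteq U^*.
\]
For the second assertion, note that on each small cylinder through a point of $O$ the map $g$ takes a value different from any prescribed one. The sets $O$ and $W=O\cap B^*$ are Borel and are determined by $A_*$.

For $y\in Y$, the fibre $g^{-1}(y)$ meets $O$. Suppose not. If $g(x)=y$ and $x'\res A_*=x\res A_*$, then $(x,x')\notin U^*$, so $g(x')=y$. Thus the closed set $g^{-1}(y)$ is determined by $A_*$, and its complement is $\sigma$-compact. Then $K\setminus\{y\}$ is $\sigma$-compact, contrary to the hypothesis on $y$.

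Intersecting the set from Lemma~\ref{lem:transversal}(2) with $B$ therefore gives an $\omega_1$-Borel set $S\subseteq O\cap B\subseteq W$ that $g$ maps bijectively onto $Y$.

\medskip\noindent\emph{Hypothesis \textup{(b)}.}
At stage $\xi<\omega_1$, use Lemma~\ref{lem:reflection} to choose $p^0,p^1$ with a common countable domain, and then $q$ with a countable domain, such that
\[
U^*\cap([p^0]\times[p^1])\subseteq U,\qquad B^*\cap[q]\subseteq B.
\]
Choose the two domains disjoint from each other, from $A_*$ and from the earlier sets $A_\eta$. Put $p_\xi^i=p^i\cup q$, with domain $A_\xi$. The inclusions $O\times O\subseteq U^*$ and $W\subseteq B^*$ give~(b).

\medskip\noindent\emph{The source and hypothesis \textup{(a)}.}
Enlarge $A_*$ by infinitely many coordinates to a countable set $A$, and put $Q'=2^{\omega_1\setminus A}$. Then $W=V\times Q'$, where $V\subseteq2^A$ is nonempty and Borel. The added coordinates make $V$ locally uncountable. By Sierpi\'nski's theorem \cite{Sierpinski}, $\N^\omega$ condenses onto $V$. Since $\omega_1\in\M$, there is a large copy $P\subseteq Q'$ of $\N^{\omega_1}$. Hence $\N^{\omega_1}$ condenses onto the $\omega_1$-Borel set $X=V\times P\subseteq Q$.

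Apply Lemma~\ref{lem:universal} to $P$, and write the resulting map as
\[
(h_0,h_1,h_2):Q'\longrightarrow2^A\times Q'\times Q.
\]
For $(a,u)\in2^A\times Q'$, put $w(a,u)=(a,h_1(u))$ and $\pi(a,u)=h_2(u)$. Then $w(X)\subseteq W$. Given an $\omega_1$-Borel set $H\subseteq W\times Q$, choose a closed subset $F_0$ of $P$ that $(h_0,h_1,h_2)$ maps bijectively onto $H$. Since $h_0(F_0)\subseteq V$, the set
\[
\{(a,u)\in X:u\in F_0,\ a=h_0(u)\}
\]
is mapped by $(w,\pi)$ bijectively onto $H$. It is closed in $X$, so (a) holds.

Proposition~\ref{prop:main} now condenses $X$, and therefore $\N^{\omega_1}$, onto $Y$.
\end{proof}

\section{Open problems}

Below the first measurable cardinal, Theorem~\ref{thm:powers} reduces Alexandroff's question for large powers to $\F$-compact spaces. Both answers occur in this class. The locally compact space $\omega_1$ condenses onto a compact space, whereas no power of the space in \cite{Pavlov2} does. By Theorem~\ref{thm:powers}, a compact target for a power of a noncompact space in this class cannot be dyadic.

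\begin{problem}
Which $\F$-compact spaces have a power that condenses onto a compact space?
\end{problem}

Theorem~\ref{thm:dyadic} concerns all large sources at once and involves $\pi$-character. Theorem~\ref{thm:omega1} concerns one source and involves character.

\begin{problem}
For $\kappa\in\M$ with $\kappa>\aleph_1$, exactly which dyadic compacta are continuous bijective images of $\N^\kappa$?
\end{problem}

\end{document}
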